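\documentclass[oneside,12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\PH}{\mathit{PH}}
\newcommand{\dimb}{\dim_{\mathrm{box}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Sharp Thresholds for the Persistent Homology Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a subset of $\R^m$ must be for persistent homology to detect its upper box dimension $d$. The $\PH_i$-dimension is at least $d$ whenever $d>i$, and equals $d$ if also $d\ge\lceil m/2\rceil-1$. The resulting threshold is optimal if $m$ is even or $i\ge (m-1)/2$, and is within one of optimal otherwise. For the Rips complex in degree one, the optimal threshold is $1$ in every ambient dimension. The \v{C}ech lower bound rests on a geometric fact: a set of dimension greater than $i$ contains an $(i+1)$-simplex with its circumcenter in its interior.
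\end{abstract}
\maketitle

\section{Introduction}

Persistent homology has been used to define and estimate fractal dimensions by Robins~\cite{Robins}, by MacPherson and Schweinhart~\cite{MS}, and by Adams et al.~\cite{Adams}. In degree zero, this is justified by a theorem of Kozma, Lotker, and Stupp~\cite{KLS}, which recovers the upper box dimension $\dimb$ of a metric space from the minimal spanning trees of its finite subsets. Schweinhart~\cite{S1} proposed the following analogue in higher degrees. For a finite set $\x\subset\R^m$, let
\[E^i_\alpha(\x)=\sum_{I\in\PH_i(\x)}|I|^\alpha\,,\]
where $I$ runs over the bounded intervals in the degree $i$ persistent homology of the \v{C}ech complex of $\x$.

\begin{definition}
The \textbf{$\PH_i$-dimension} of a bounded set $X\subset\R^m$ is
\[\dim^i_{\PH}(X)=\inf\Big\{\alpha>0:\sup_{\x\subset X\text{ finite}}E^i_\alpha(\x)<\infty\Big\}\,.\]
Using the Rips complex instead gives $\dim^i_{\widetilde{\PH}}(X)$.
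\end{definition}

The theorem of~\cite{KLS} says that $\dim^0_{\PH}=\dimb$. Schweinhart asked when this holds for $i>0$, for either complex.

\begin{conjecture}[Schweinhart~\cite{S1}]\label{conj}
For $0\le i<m$ there is a $\gamma<m$ such that $\dim^i_{\PH}(X)=\dimb(X)$ for all bounded $X\subset\R^m$ with $\dimb(X)>\gamma$.
\end{conjecture}

He proved this for $m=2$ and $i=1$ with $\gamma=3/2$, and suspected that $\gamma=1$ would do. For $m>2$ he obtained the lower bound when $i=1$ and $\dimb(X)>m-1/2$. The available upper bounds were $m$~\cite{CEHM} and $\min(i+1,\lceil m/2\rceil)\dimb(X)$~\cite{S1}. Later work determined the largest Betti numbers of \v{C}ech complexes~\cite{EP}, bounded the number of intervals that persist by a fixed factor~\cite{EKK}, and controlled total persistence for samples of generic submanifolds~\cite{ACD}.

No threshold below $i$ is possible, because subsets of $\R^i$ have no $\PH_i$. Our main result is that this is the only obstruction to the lower bound, in every ambient dimension.

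\begin{theorem}\label{thm:main}
Let $1\le i<m$, let $X\subset\R^m$ be bounded, and let $d=\dimb(X)$.
\begin{enumerate}
\item[(a)] If $d>i$, then $\dim^i_{\PH}(X)\ge d$.
\item[(b)] In all cases, $\dim^i_{\PH}(X)\le\max(d,\lceil m/2\rceil-1)$.
\end{enumerate}
\end{theorem}

The second term in (b) reflects a real obstruction. In particular, the $\PH_i$-dimension of a Euclidean set can exceed its box dimension, which answers another question of~\cite{S1}.

\begin{proposition}\label{prop:example}
If $1\le i\le q$ and $0<d<q$, there is a bounded set $X\subset\R^{2q+2}$ with $\dimb(X)=d$ and $\dim^i_{\PH}(X)\ge 2qd/(q+d)>d$.
\end{proposition}

\begin{corollary}\label{cor:threshold}
For $1\le i<m$, the least $\gamma$ for which Conjecture~\ref{conj} holds satisfies
\[\max(i,\lfloor m/2\rfloor-1)\le\gamma\le\max(i,\lceil m/2\rceil-1)\,.\]
Thus $\gamma=\max(i,m/2-1)$ when $m$ is even, and $\gamma=i$ when $i\ge(m-1)/2$. In particular, $\gamma=i$ whenever $m\le4$.
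\end{corollary}

For the Rips complex in degree one, the ambient dimension plays no role.

\begin{theorem}\label{thm:rips}
If $X\subset\R^m$ is bounded and $\dimb(X)>1$, then
\[\dim^1_{\widetilde{\PH}}(X)=\dimb(X)\,.\]
\end{theorem}

A line segment shows that this is also sharp.

Theorem~\ref{thm:main}(a) comes from a result in Euclidean geometry. A non-degenerate simplex is \textbf{well-centered} if its circumcenter lies in its relative interior. For example, the well-centered triangles are the acute ones.

\begin{theorem}\label{thm:simplex}
A bounded subset of $\R^m$ whose upper box dimension, or even Assouad dimension, exceeds $i$ contains the vertices of a well-centered $(i+1)$-simplex.
\end{theorem}

This fails in Hilbert space: the curve $t\mapsto 1_{[0,t]}$ in $L^2[0,1]$ has dimension two, and all of its triangles are right-angled. The closest earlier result we know is that of Harangi et al.~\cite{Harangi}, who found angles arbitrarily close to $\pi/2$ in sets of dimension greater than one. That does not give an acute triangle. To make a thin triangle acute, the error in the angle must be smaller than the ratio of the short side to the long ones.

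We reach this precision by slicing the set with very thin spherical shells centered at one of its own points. The tools are Furstenberg's magnification dynamics~\cite{Furstenberg}, the local entropy averages of Hochman and Shmerkin~\cite{HS}, and Hochman's inverse theorem~\cite{Hochman}. The idea that a deficient projection gains dimension under every small perturbation is due to Wu~\cite{Wu}, who proved this for planar measures; see also~\cite{Orponen,Fraser} for related work on projections and distance sets in the plane. We prove the version we need in Appendix~\ref{app}.

After some preliminaries, we prove Theorem~\ref{thm:main}(b) and Proposition~\ref{prop:example} in Section~\ref{sec:upper}, Theorems~\ref{thm:main}(a) and~\ref{thm:simplex} in Section~\ref{sec:lower}, and Theorem~\ref{thm:rips} in Section~\ref{sec:rips}.

\section{Preliminaries}

Let $N_\delta(Z)$ be the number of half-open cubes in the standard grid of mesh $\delta$ that meet $Z$, so that $\dimb(Z)=\limsup_{\delta\to0}\log N_\delta(Z)/\log(1/\delta)$. A cube of \textbf{level} $n$ belongs to the grid of mesh $2^{-n}$. Balls are closed and logarithms are in base two. The constant $C$ may change from line to line.

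\subsection{Persistent Homology}
Homology is reduced, with coefficients in a field. A simplex enters the \v{C}ech complex at the radius of its smallest enclosing ball, and the Rips complex at its diameter. By the nerve theorem, $\PH_i(\x)$ is also the persistent homology of the sublevel sets of $\dist(\cdot,\x)$.

We use stability in the following form~\cite{CEH,CSGO}. If two tame functions differ by at most $\delta$, their intervals can be partially matched so that endpoints move by at most $\delta$ and all intervals longer than $2\delta$ are matched. This applies to \v{C}ech complexes of finite sets at Hausdorff distance $\delta$, and to Rips complexes with $\delta$ doubled.

\subsection{Entropy}
We write $H(\xi\mid\zeta)$ for conditional Shannon entropy, with a subscript to indicate the measure when needed. For $y\in\R^p$ let $[y]_n=\lfloor 2^ny\rfloor\in\Z^p$. If $\xi$ takes at most $K$ values once $\zeta$ is known, then
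\[H(\xi\mid\zeta)\le\log K\qquad\text{and}\qquad H(\chi\mid\xi)\ge H(\chi\mid\zeta)-\log K\]
for every $\chi$. These inequalities account for the additive constants in our entropy estimates.

\section{A Sharp Upper Bound}\label{sec:upper}

Let $q=\lceil m/2\rceil-1$. Adding a coordinate does not change \v{C}ech complexes, so we assume that $m=2q+2$. Our strategy is to bound the number of long intervals by the number of nearly critical points of the distance function, and then to count those points.

\begin{proposition}\label{prop:count}
Let $\x\subset\R^m$ be finite, $0<\epsilon\le r$, and $\eta>0$. The number of intervals of $\PH_i(\x)$ that are born in $[r,2r]$ and are longer than $\epsilon$ is at most
\[C(m,\eta)\,(r/\epsilon)^\eta\sup_{\epsilon/100\le\delta\le12r}N_\delta(\x)\,(\delta/\epsilon)^q\,.\]
\end{proposition}

We first deduce the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
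Assume that $X$ has diameter at most one, and let $t>\max(d,q)$. Then $N_\delta(X)\le C\delta^{-t}$ for $\delta\le12$. If $\x\subset X$ and $\epsilon\le r\le1$, the bound in the proposition is at most $C\epsilon^{-t-\eta}$.

It remains to count intervals longer than $\epsilon$ that are born before $\epsilon$. By stability, they are matched with intervals born before $2\epsilon$ of a maximal $\epsilon/4$-separated subset of $\x$. At that parameter the \v{C}ech complex of the subset has at most $CN_\epsilon(X)$ simplices.

Summing over dyadic $r$, at most $C\epsilon^{-t-2\eta}$ intervals are longer than $\epsilon$. Summing over dyadic $\epsilon$, we see that $E^i_\alpha(\x)$ is uniformly bounded for $\alpha>t+2\eta$.
\end{proof}

\subsection{Nearly Critical Points}
Let $\phi(z)=\dist(z,\x)^2$, let $\Pi(z)$ be the set of points of $\x$ nearest to $z$, and let $\widehat\Pi(z)=\conv\Pi(z)$. Adding the inequalities that define two nearest points, and taking convex combinations, gives
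\begin{equation}\label{eq:monotone}
\ip{p-\tilde p}{z-\tilde z}\ge0\qquad\text{for }p\in\widehat\Pi(z),\ \tilde p\in\widehat\Pi(\tilde z)\,.
\end{equation}
We begin by smoothing $\phi$. The level sets of the next function are Edelsbrunner's skin surfaces~\cite{Skin}.

\begin{lemma}\label{lem:skin}
There is a function $\psi\ge\phi$ with $4$-Lipschitz gradient whose sublevel sets have the same persistent homology as those of $\phi$. For each $y$ there are $z\in\R^m$ and $p\in\widehat\Pi(z)$ with
\[y=(z+p)/2,\qquad\nabla\psi(y)=2(z-p),\qquad\psi(y)=\phi(z)-|z-p|^2/2\,.\]
\end{lemma}
\begin{proof}
For a probability vector $\lambda$ on $\x$ with mean $\bar\lambda$ and variance $\var(\lambda)$, and for $\tau\in\{0,1\}$, put
\[G_\tau(y,\lambda)=\sum_{p\in\x}\lambda_p|y-p|^2+\tau|y-\bar\lambda|^2=(1+\tau)|y-\bar\lambda|^2+\var(\lambda)\,.\]
Then $\phi=\min_\lambda G_0$, and we define $\psi=\min_\lambda G_1$. Each $G_\tau$ is convex in $y$ and in $\lambda$ separately. So the compact semialgebraic set $\{G_\tau\le a\}$ projects with convex fibers both onto $\{\min_\lambda G_\tau\le a\}$ and onto $\{\var\le a\}$. By the Vietoris--Begle theorem these projections induce isomorphisms on homology, and they commute with inclusions. Hence $\phi$ and $\psi$ both have the persistent homology of $\var$.

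Let $\lambda$ minimize $G_1(y,\cdot)$, and set $z=2y-\bar\lambda$. Up to a term independent of $p$, we have $\partial G_1/\partial\lambda_p=|z-p|^2$. Thus $\lambda$ is supported on $\Pi(z)$, which gives $\bar\lambda\in\widehat\Pi(z)$ and the formula for $\psi(y)$. For minimizers at $y$ and $y'$, \eqref{eq:monotone} gives
\[|(z-\bar\lambda)-(z'-\bar\lambda')|\le|(z+\bar\lambda)-(z'+\bar\lambda')|=2|y-y'|\,.\]
So $\nabla_yG_1=2(z-\bar\lambda)$ does not depend on the minimizer and is $4$-Lipschitz in $y$. It is therefore the gradient of $\psi$.
\end{proof}

By scaling, it suffices to prove Proposition~\ref{prop:count} for $r=1$. Let $h=\sqrt\epsilon/100$ and
\[\mathcal C=\{z:\ 1/4\le\phi(z)\le9,\ \dist(z,\widehat\Pi(z))\le h\}\,.\]

\begin{lemma}\label{lem:morse}
At most $C(m)N_h(\mathcal C)$ intervals of $\PH_i(\x)$ are born in $[1,2]$ and are longer than $\epsilon$.
\end{lemma}
\begin{proof}
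We use polynomial approximation in the manner of Yomdin~\cite{Yomdin}. Let $\ell$ be $h$ times a small constant depending on $m$. Let $B$ be the tensor product of centered cubic B-splines, and put
\[g(y)=\sum_{k\in\Z^m}\psi(\ell k)B(y/\ell-k)\,.\]
This function is $C^2$, and is a polynomial of degree at most $3m$ on each cube of mesh $\ell$. The construction is local and reproduces affine functions, so $|g-\psi|\le C\ell^2$ and $|\nabla g-\nabla\psi|\le C\ell$.

By Sard's theorem, for almost every $\xi$ the proper function $f=g+\ip{\xi}{\cdot}$ has only non-degenerate critical points, all interior to cubes. By B\'ezout's theorem each cube contains at most $(3m)^m$ of them. Take $|\xi|\le\ell$ so small that $\min(f,10)$ is within $\epsilon/4$ of $\min(\psi,10)$.

The intervals in question give intervals of $\min(\psi,10)$ that are born in $[1,4]$ and are longer than $2\epsilon$. By stability and Morse theory, their number is at most the number of critical points $y$ of $f$ with $3/4\le f(y)\le17/4$. At such a point $1/2\le\psi(y)\le9/2$ and $|\nabla\psi(y)|\le h$. The point $z$ of Lemma~\ref{lem:skin} then lies in $\mathcal C$ and is within $h$ of $y$.
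\end{proof}

\subsection{Counting Nearly Critical Points}
Call two cubes of mesh $\theta$ \textbf{opposite} if, for some $z$, they contain points $p,p'\in\Pi(z)$ respectively with
\begin{equation}\label{eq:opposite}
1/2\le|p-p'|\le6\qquad\text{and}\qquad|p+p'-2z|\le4\theta\,.
\end{equation}

\begin{lemma}\label{lem:graph}
For $0<\theta\le12$ and $\eta>0$, there are at most $C(m,\eta)\,\theta^{-q-\eta}N_\theta(\x)$ pairs of opposite cubes.
\end{lemma}

We finish the proof of the proposition before proving this lemma. Both proofs use a volume argument familiar from the study of singular sets of convex functions.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
By Lemma~\ref{lem:morse}, it suffices to bound the size of an $h$-separated set $S\subset\mathcal C$. For $z\in S$, choose $p\in\Pi(z)$, and let $p'\in\Pi(z)$ be farthest from $p$. Since $z$ is within $h$ of $\widehat\Pi(z)$, we have $\ip{p'-z}{p-z}\le h|p-z|$, and so $|p-p'|\ge1/2$.

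Let $\theta\le12$ be the least number $2^jh$, $j\ge0$, such that $\Pi(z)$ lies within $\theta$ of the line $pp'$. Then $z$ is within $2\theta$ of that line, and it projects to $(p+p')/2$. So \eqref{eq:opposite} holds. Define the \emph{type} of $z$ to be $\theta$ together with the cubes of mesh $\theta$ containing $p$ and $p'$.

We claim that at most $C(\theta/h)^{m-2}$ points of $S$ have a given type. They all lie in a ball of radius $C\theta$, which settles the case $\theta=h$. If $\theta>h$, each $\widehat\Pi(z)$ contains a triangle of area at least $\theta/8$. By \eqref{eq:monotone}, the sets $z+\widehat\Pi(z)$ are at mutual distance at least $h$. Their open $h/2$-neighborhoods are thus disjoint, and each has volume at least $\theta h^{m-2}/C$. They all lie within $C\theta$ of a single segment of bounded length, a region of volume $C\theta^{m-1}$. The claim follows.

Since $m-2=2q$, Lemma~\ref{lem:graph} gives
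\[|S|\le C\sum_\theta\theta^{-q-\eta}N_\theta(\x)(\theta/h)^{2q}\le Ch^{-\eta}\sum_\theta N_\theta(\x)(\theta/\epsilon)^q\,.\]
The sum has $O(\log(1/h))$ terms, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
We may assume that $\theta$ is small. Identify cubes with their centers, join opposite cubes by an edge, and let $F_a$ be the set of neighbors of $a$. Edges have length between $1/4$ and $7$. By \eqref{eq:monotone} and \eqref{eq:opposite}, any two oriented edges $(a,b)$ and $(\tilde a,\tilde b)$ satisfy
\[\ip{a-\tilde a}{a+b-\tilde a-\tilde b}\ge-C\theta\,(\theta+|a-\tilde a|+|b-\tilde b|)\,.\]
Let $ab$ be an edge, $a+u\in F_b$, and $b+v\in F_a$. Apply this inequality to $(a+u,b)$ and $(a,b+v)$, then to $(a,b+v)$ and $(b,a)$, and then to $(b+v,a)$ and $(a,b)$. We get
\begin{align}
\ip uv&\le|u|^2+C\theta(\theta+|u|+|v|)\,,\label{eq:uv}\\
-|v|^2-C\theta&\le\ip{b-a}v\le C\theta\,.\label{eq:edge}
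\end{align}
Exchanging $a$ and $b$ in \eqref{eq:edge} gives $|\ip{b-a}u|\le|u|^2+C\theta$. The idea is that if $F_b$ spreads in more than $q$ directions near $a$, then $F_a$ has $q+2$ independent approximate normals at $b$.

Choose a small power of two $\beta$, then a small $\gamma>0$, then a large $K$, all depending only on $m$ and $\eta$. Say that $F_a$ is \emph{flat} at $(b,R)$ if $F_a\cap B(b,R)$ lies within $\beta R$ of a $q$-plane through $b$. Let $\rho(a,b)$ be the least number $\rho=2^jK\theta$, $j\ge0$, such that $\rho>1/K$ or $F_a$ is not flat at $(b,\rho)$. Fix $a$ and $\rho$, and let
\[F=\{b\in F_a:\ \rho(b,a)\le\rho(a,b)=\rho\}\,.\]
Every edge is counted in such a set for at least one of its endpoints, and $\rho$ takes $O(\log(1/\theta))$ values. As $\eta$ is arbitrary, it suffices to show that $|F|\le C(m,\eta)\theta^{-q-\eta}$.

\emph{Small scales.} Let $b\in F$ and $R=2^jK\theta<\rho$ with $j\ge0$. By flatness, $F\cap B(b,R)$ is covered by $C\beta^{-q}\le\beta^{-q-\eta}$ balls of radius $\beta R$ centered in $F$.

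\emph{Large scales.} Suppose that $\rho\le1/K$ and $R\ge K\rho$. For $b\in F$, the set $F_b$ is not flat at $(a,\rho')$, where $\rho'=\rho(b,a)\in[K\theta,\rho]$. So there are $u_0,\dots,u_q\in F_b-a$ of length at most $\rho'$, each farther than $\beta\rho'$ from the span of the earlier ones. Let $\Delta_b$ be the simplex with vertices
\[0,\quad u_0/\rho',\ \dots,\ u_q/\rho',\quad b-a\,.\]
Since $|\ip{b-a}{u_j/\rho'}|\le C/K$, its $(q+2)$-dimensional volume is at least $\beta^{q+1}/C$. By \eqref{eq:uv} and \eqref{eq:edge}, we have $\ip\xi v\le CR/K$ whenever $\xi\in\Delta_b$, $b+v\in F_a$, and $|v|\le2R$.

Now let $b,b'\in F$ satisfy $\gamma R\le|b-b'|\le2R$. For $\xi\in\Delta_b$ and $\xi'\in\Delta_{b'}$,
\[\ip{(b+R\xi)-(b'+R\xi')}{b-b'}\ge|b-b'|^2-2CR^2/K\ge|b-b'|^2/2\,.\]
So the simplices $b+R\Delta_b$ and $b'+R\Delta_{b'}$ are at distance at least $\gamma R/2$. The $\gamma R/4$-neighborhood of each has volume at least $\beta^{q+1}\gamma^qR^m/C$. Comparing volumes, a ball of radius $R$ contains at most $C\beta^{-q-1}\gamma^{-q}\le\gamma^{-q-\eta}$ points of $F$ that are $\gamma R$-separated. Its intersection with $F$ is therefore covered by that many balls of radius $\gamma R$.

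Iterating the large scale estimate covers $F$ by $C(m,\eta)\rho^{-q-\eta}$ balls of radius $\rho/2$ centered in $F$. Such a cover exists trivially if $\rho>1/K$. Iterating the small scale estimate down to radius $K\theta$ shows that each ball contains at most $C(m,\eta)(\rho/\theta)^{q+\eta}$ points of $F$.
\end{proof}

\subsection{An Example with Many Long Intervals}
The construction uses spheres in orthogonal subspaces, like that of Edelsbrunner and Pach~\cite{EP}.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
For a finite set $A$ of unit vectors, the smallest enclosing ball has radius $\rho(A)$ given by $\rho(A)^2=1-\dist(0,\conv A)^2$. It follows that if $b$ is a unit vector orthogonal to $A$, then
\begin{equation}\label{eq:join}
\rho(A\cup\{b\})^2=1/(2-\rho(A)^2)\,.
\end{equation}
For small $h$, let $B$ be a maximal $10h$-separated subset of $S^q\subset\R^{q+1}$, so $|B|$ is comparable to $h^{-q}$. For each $b\in B$, choose the vertex set $A_b\subset S^q$ of a regular $i$-simplex of circumradius $h$ within $2h$ of $b$. This is possible because $i\le q$. Let $\x_h\subset\R^{q+1}\times\R^{q+1}$ consist of the sets $A_b$ in the first factor and $B$ in the second.

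For $b,b'\in B$, let $\Delta$ be the $(i+1)$-simplex formed by $A_b$ in the first factor and $b'$ in the second. By \eqref{eq:join}, $\Delta$ enters the \v{C}ech complex at $r_2=(2-h^2)^{-1/2}$, and its boundary is complete at $r_1=(2-(1-i^{-2})h^2)^{-1/2}$. Note that $r_2-r_1\ge h^2/C$.

For $r_1\le r<r_2$, a facet of $\Delta$ containing $b'$ is a maximal simplex of the complex. Indeed, adding a vertex either produces $\Delta$, or produces two points of one factor at distance at least $6h$ together with a point of the other. Both are excluded by \eqref{eq:join}. The indicator of this facet is therefore a cocycle. It is non-zero on $\partial\Delta$ and vanishes on the corresponding cycles for all other pairs $(b,b')$. Hence at least $|B|^2$ intervals of $\PH_i(\x_h)$ contain $[r_1,r_2)$.

Let $\lambda_h=h^{q/d-1}$, and let $X$ be the union of the sets $\lambda_h\x_h$ over small powers of two $h$. For $\delta\le\lambda_h$,
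\[N_\delta(\lambda_h\x_h)\le C\min\big(h^{-q},(\lambda_h/\delta)^q\big)\le C\delta^{-d}\,,\]
and the two ends are comparable at $\delta=\lambda_hh$. Only $O(\log(1/\delta))$ of these sets leave $B(0,\delta)$, so $\dimb(X)=d$. On the other hand, $E^i_\alpha(\lambda_h\x_h)\ge h^{-2q}(\lambda_hh^2)^\alpha/C$, which is unbounded if $\alpha<2qd/(q+d)$.
\end{proof}

\section{A Sharp Lower Bound}\label{sec:lower}

We first reduce the lower bound to a question about forbidden configurations.

\begin{definition}
A \textbf{pattern} is an open set $\mathcal O\subset(\R^m)^k$ that is invariant under translations and positive dilations. A set $Z$ \textbf{avoids} $\mathcal O$ if $Z^k\cap\mathcal O=\varnothing$. Let
\[s(\mathcal O)=\limsup_{n\to\infty}\frac1n\log\max\{N_{2^{-n}}(Z):\ Z\subset[0,1]^m\text{ avoids }\mathcal O\}\,.\]
\end{definition}

All of our patterns are avoided by single points. By rescaling, a set that avoids $\mathcal O$ has Assouad dimension at most $s(\mathcal O)$. Let $\mathcal W_k$ be the pattern of well-centered $k$-simplices. Theorem~\ref{thm:simplex} is a consequence of the following statement, which we prove in Section~\ref{sec:simplex}.

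\begin{proposition}\label{prop:simplex}
For $0\le i<m$, we have $s(\mathcal W_{i+1})\le i$.
\end{proposition}

Given $t$ and $M$, call a cube $Q$ of level $k$ \textbf{rich} for $Z$ if $N_{2^{-k-M}}(Z\cap Q)>2^{tM}$. If $R_j$ cubes of level $jM$ are rich, then
\begin{equation}\label{eq:rich}
N_{2^{-(j+1)M}}(Z)\le2^{tM}N_{2^{-jM}}(Z)+2^{mM}R_j\,.
\end{equation}

\begin{lemma}\label{lem:rich}
If $t>s(\mathcal O)$, there are an integer $M$ and a compact set $\mathcal K\subset\mathcal O$ with the following properties.
\begin{enumerate}
\item[(a)] If a cube $Q$ of level $k$ is rich for $Z$, then $Z\cap Q$ contains a translate of a tuple in $2^{-k}\mathcal K$.
\item[(b)] If $t'>t$ and the sets $Z_n\subset[0,1]^m$ satisfy $N_{2^{-n}}(Z_n)\ge2^{t'n}$, then for large $n$ the set $Z_n$ has a rich cube of some level $k_n$, where $n-k_n\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $M$ so that no subset of $[0,1]^m$ meeting more than $2^{tM-m}$ cubes of level $M$ avoids $\mathcal O$. For (a) we may assume that $Q=[0,1)^m$. Consider all ways to choose $\lfloor2^{tM}\rfloor+1$ cubes of level $M$ in $Q$ and a point in the closure of each. These choices form a compact space, and each contains a tuple in $\mathcal O$. Since $\mathcal O$ is open, the tuple can always be taken in one compact subset $\mathcal K$.

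For (b), fix $b$. If $Z_n$ has no rich cube of level at most $n-b$, then \eqref{eq:rich} gives $N_{2^{-n}}(Z_n)\le C2^{tn+mb}$. This is false for large $n$.
\end{proof}

The next argument follows the outline of the lower bound in~\cite{S1}.

\begin{proposition}\label{prop:pattern}
Let $i\ge1$, and suppose that every tuple in $\mathcal O$ has non-trivial $\PH_i$. If $\dimb(X)>s(\mathcal O)$, then $\dim^i_{\PH}(X)\ge\dimb(X)$. The same holds for the Rips complex.
\end{proposition}
\begin{proof}
Let $s(\mathcal O)<t<\alpha<\beta<\dimb(X)$, and apply Lemma~\ref{lem:rich}. By stability and compactness, there is a $\tau>0$ such that each tuple in $\mathcal K$ has an interval of length at least $\tau$.

We have $R_j>2^{\beta jM}$ for infinitely many $j$, since otherwise \eqref{eq:rich} would give $\dimb(X)\le\beta$. For such a $j$, put $\delta=2^{-jM}$. Keep a fixed proportion of the rich cubes, at mutual distance greater than $4\sqrt m\,\delta$, and let $\x$ be the union of one tuple from each. Each tuple spans a full simplex before any edge joins it to another. So $\PH_i(\x)$ contains the intervals of all the tuples, and $E^i_\alpha(\x)\ge\delta^{-\beta}(\tau\delta)^\alpha/C$. This is unbounded.
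\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
A well-centered $(i+1)$-simplex enters the \v{C}ech complex at its circumradius, strictly after all of its facets. Its vertices thus have non-trivial $\PH_i$. Apply Propositions~\ref{prop:simplex} and~\ref{prop:pattern}.
\end{proof}

\subsection{Magnifying a Set That Avoids a Pattern}
Let $\Sigma=(\{0,1\}^m)^{\mathbb N}$. For $\omega\in\Sigma$, write $x=x(\omega)=\sum_j2^{-j}\omega_j$ and $\omega^k=(\omega_1,\dots,\omega_k)$. For a probability measure $\mu$ on $\Sigma$, let $Y_\mu=x(\operatorname{supp}\mu)$, and let $\mu_k$ be the conditional law of $(\omega_{k+1},\omega_{k+2},\dots)$ given $\omega^k$. The map $T(\mu,\omega)=(\mu_1,(\omega_2,\omega_3,\dots))$ magnifies by a factor of two, in the sense that
\begin{equation}\label{eq:zoom}
x+2^{-k}(Y_{\mu_k}-x\circ T^k)\subset Y_\mu\,.
\end{equation}

\begin{lemma}[Furstenberg~\cite{Furstenberg}]\label{lem:chain}
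There is a random pair $(\mu,\omega)$, whose law is invariant and ergodic under $T$, such that $\omega$ has law $\mu$ given $\mu$, the set $Y_\mu$ avoids $\mathcal O$, and
\[s:=H(\omega_1\mid\mu)\ge s(\mathcal O)\,.\]
\end{lemma}
\begin{proof}
Since $\mathcal O$ is open, the measures $\mu$ for which $Y_\mu$ avoids $\mathcal O$ form a compact set. The Markov chain $\mu\mapsto\mu_1$ preserves this set and has the Feller property.

Take a set $Z$ attaining the maximum in the definition of $s(\mathcal O)$. Let $\nu$ be uniform on codes of points of $Z$, one point from each cube of level $n$ that $Z$ meets. Then $H_\nu(\omega^n)\ge\log N_{2^{-n}}(Z)-m$. By the chain rule, $H_\nu(\omega^n)$ is the expected sum of the continuous function $\mu\mapsto H_\mu(\omega_1)$ over the first $n$ states of the chain started at $\nu$.

A suitable limit of time averages is therefore a stationary law under which this function has mean at least $s(\mathcal O)$. Among stationary laws, the mean is maximized at an extreme point. The Markov chain $(\mu_k,\omega_{k+1})$ is then ergodic, and so is $T$.
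\end{proof}

Fix such a pair. For a linear map $\pi:\R^m\to\R^p$, let $h_n(\pi)=H([\pi x]_n\mid\mu)$. We identify a vector $w$ with the functional $\ip w\cdot$, and a list of vectors with the corresponding linear map. Conditioning on $\omega^n$ and using invariance gives
\[h_{n+k}(\pi)\ge h_n(\pi)+h_k(\pi)-C\,.\]
Also, $|h_n(\pi)-h_n(\pi')|\le C$ if $\|\pi-\pi'\|\le2^{-n}$. Here $C$ depends only on $m$, $p$, and a bound for $\|\pi\|$. So, as in~\cite{HS}, the limit $\sigma(\pi)=\lim h_n(\pi)/n$ exists and has the following properties.
\begin{enumerate}
\item[(P1)] $\sigma(\pi)\ge(h_n(\pi)-C)/n$ for all $n$.
\item[(P2)] Given $\eta>0$, we have $h_n(\pi')\ge(\sigma(\pi)-\eta)n$ for all $\pi'$ near $\pi$ and all $n\ge n_0(\pi,\eta)$. In particular, $\sigma$ is lower semicontinuous.
\item[(P3)] $\sigma(w)\le1$, $\sigma(\mathrm{id})=s$, and $\sigma(\pi)\le\sigma(\pi')$ if $\ker\pi'\subset\ker\pi$. By subadditivity of conditional entropy,
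\[\sigma(w,v_1,\dots,v_p)-\sigma(w)\le\sum_j\big(\sigma(w,v_j)-\sigma(w)\big)\,.\]
\end{enumerate}

The next lemma is our version of Wu's perturbation principle. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:gain}
Suppose that $\sigma(w)<1$ and $\sigma(w,v)>\sigma(w)$. There are $\gamma>0$, $n_0$, and a neighborhood $O$ of $v$ such that $\sigma(w+2^{-n}v')\ge\sigma(w)+\gamma$ for all $v'\in O$ and $n\ge n_0$.
\end{lemma}

The set $Y_\mu$ supplies the required perturbations itself.

\begin{lemma}\label{lem:pin}
If $s\ge1$, then for almost every $\mu$ and every $c\in\R^m$ there is an $a\in Y_\mu$ with $\sigma(a-c)=1$.
\end{lemma}
\begin{proof}
Let $x'$ be a copy of $x$ that is independent given $\mu$. Let $W$ be the span of the support of $x'-x$, and choose a basis $v_1,\dots,v_p$ of $W$ from that support. Almost surely $Y_\mu$ lies in a translate of $W$, so $\sigma(v_1,\dots,v_p)=s$.

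If $O$ is a neighborhood of some $v_j$, the event that $Y_\mu-x$ meets $O$ has positive probability. By ergodicity and \eqref{eq:zoom}, almost surely $Y_\mu-x$ meets $2^{-k}O$ for infinitely many $k$. Let $G$ be the set of $a\in Y_\mu$ such that $Y_\mu-a$ meets $2^{-k}O$ infinitely often, for every neighborhood $O$ of every $v_j$. This is a $G_\delta$ subset of $Y_\mu$. For almost every $\mu$ it has full measure, and so is dense.

The lower semicontinuous function $a\mapsto\sigma(a-c)$ on the compact set $Y_\mu$ is continuous at the points of a dense $G_\delta$ set. By Baire's theorem, it is continuous at some $a\in G$. Suppose that $w=a-c$ has $\sigma(w)<1\le s$. By (P3), some $v_j$ has $\sigma(w,v_j)>\sigma(w)$. Since $a\in G$, Lemma~\ref{lem:gain} gives points $a'\in Y_\mu$ arbitrarily close to $a$ with $\sigma(a'-c)\ge\sigma(w)+\gamma$. This contradicts continuity.
\end{proof}

We also need local entropy averages~\cite{HS}, in a form that passes to subsets of positive measure. We abbreviate $[g(x)]_n$ to $[g]_n$.

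\begin{lemma}\label{lem:local}
For almost every $\mu$ the following holds. Let $\pi$ be linear, $\eta>0$, $L\ge L_0(\pi,\eta)$, and $K\ge1$. Let $g$ be a $C^1$ map with $\|Dg-\pi\|\le2^{-L}$ on a ball $B$, and let $\nu\le K\mu$ be a probability measure under which $x\in B$. Then for $0\le n\le N$, both
\[\frac1L\sum_{k=n}^{N-1}H_\nu([g]_{k+L}\mid\omega^k)\qquad\text{and}\qquad H_\nu([g]_N\mid\omega^n)\]
are at least $(\sigma(\pi)-\eta)(N-n)-o(N)$. The error is uniform in $B$, $g$, $\nu$, and $n$.
\end{lemma}
\begin{proof}
Choose a rational $\pi'$ within $2^{-L}$ of $\pi$. For a measure $\lambda$ on $\Sigma$, let
\[\varphi(\lambda)=H_\lambda\Big(\Big[\pi'\sum\nolimits_{j\le L}2^{-j}\omega_j\Big]_L\Big)\,.\]
This is a continuous function of the law of $\omega^L$, and $\E\varphi(\mu)\ge h_L(\pi)-C$. There are countably many such functions. For almost every $\mu$, the conclusion of Birkhoff's theorem holds for all of them at $\mu$-almost every $\omega$.

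Given $\omega^k$, the map $g$ is within $C2^{-k-L}$ of an affine map with linear part $\pi'$. Hence
\[H_\nu([g]_{k+L}\mid\omega^k)\ge\int\varphi(\nu_k)\,d\nu-C\,.\]
The relative entropy of $\nu$ with respect to $\mu$ is at most $\log K$. By the chain rule, the $\nu$-mean relative entropies of the laws of the first $L$ digits under $\nu_k$ and $\mu_k$ have sum over $k$ at most $L\log K$. Pinsker's inequality and uniform continuity give $\sum_{k<N}\int|\varphi(\nu_k)-\varphi(\mu_k)|\,d\nu=o(N)$. By Birkhoff's theorem, dominated convergence, and $\nu\le K\mu$,
\[\sum_{k=n}^{N-1}\int\varphi(\mu_k)\,d\nu=(N-n)\,\E\varphi(\mu)+o(N)\,.\]
So the first quantity is at least $(N-n)(h_L(\pi)-C)/L-o(N)$.

For the second, apply the chain rule in blocks of length $L$, use
\[H_\nu([g]_{k+L}\mid[g]_k,\omega^n)\ge H_\nu([g]_{k+L}\mid\omega^k)-C\,,\]
and average over the residue of $k$ modulo $L$. This gives the same bound with a larger $C$. As $C$ does not depend on $L$, both claims hold for large $L$.
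\end{proof}

\subsection{Finding a Well-Centered Simplex}\label{sec:simplex}

\begin{proof}[Proof of Proposition~\ref{prop:simplex}]
We use induction on $i$. Any two distinct points form a well-centered $1$-simplex, so $s(\mathcal W_1)=0$. Let $i\ge1$, and suppose that $s(\mathcal W_i)\le i-1$ but $s(\mathcal W_{i+1})>i$. Apply Lemma~\ref{lem:chain} to $\mathcal W_{i+1}$, so that $s>i$. Fix a $\mu$ satisfying Lemmas~\ref{lem:pin} and~\ref{lem:local}, and put $Y=Y_\mu$. Choose $c\in Y$, and then $a\in Y$ with $\sigma(a-c)=1$. Note that $a\ne c$.

First we find a thin spherical shell that contains many points of $Y$. Choose $t,t'$, and $\eta>0$ with
\[i-1<t<t'<s-1-2\eta\,.\]
Let $f(y)=|y-c|^2/2$. For a large $L$, let $B$ be the ball about $a$ of radius $\min(2^{-L},|a-c|/5)$, and let $\nu$ be $\mu$ conditioned on $x\in B$. Apply Lemma~\ref{lem:local} to the identity and to $f$, whose gradient on $B$ is within $2^{-L}$ of $a-c$. Since $f$ is bounded on $B$,
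\begin{align*}
H_\nu([x]_n\mid[f]_{2n})&=H_\nu([x]_n)+H_\nu([f]_{2n}\mid[x]_n)-H_\nu([f]_{2n})\\
&\ge(s-\eta)n+(1-\eta)n-2n-o(n)\,.
\end{align*}
For large $n$ this exceeds $t'n$. So there is a set $Z_n\subset Y\cap B$ on which $f$ varies by at most $4^{-n}$, with $N_{2^{-n}}(Z_n)\ge2^{t'n}$.

By Lemma~\ref{lem:rich} and the inductive hypothesis, $Z_n$ contains a well-centered $i$-simplex $\Delta=(a_0,\dots,a_i)$ that is a translate of an element of $\delta_n\mathcal K$, where $2^n\delta_n\to\infty$. Let $o$ and $r$ be its circumcenter and circumradius. As $\mathcal K$ is compact, $o$ is at distance at least $\delta_n/C$ from the relative boundary of $\Delta$.

Let $c'$ be the orthogonal projection of $c$ to the affine hull of $\Delta$. Then
\[|\ip{c'-o}{a_j-a_0}|=|f(a_0)-f(a_j)|\le4^{-n}\,.\]
The simplices in $\mathcal K$ are uniformly non-degenerate, so $|c'-o|\le C4^{-n}/\delta_n$. This is negligible compared to $\delta_n$. For large $n$, the ball of radius $|c'-o|$ about $o$ in the affine hull therefore lies in the relative interior of $\Delta$. In particular $c'\in B$, and the choice of $B$ gives $|c'-o|<r<|c-c'|$.

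The circumcenter of $(c,a_0,\dots,a_i)$ is $o+\lambda(c-c')$, where
\[\lambda=\frac12-\frac{r^2-|c'-o|^2}{2|c-c'|^2}\in(0,1/2)\,.\]
This point equals $\lambda c+(1-\lambda)o'$ with $o'=o+\frac{\lambda}{1-\lambda}(o-c')$, and $o'$ is in the relative interior of $\Delta$. So $Y$ contains a well-centered $(i+1)$-simplex, a contradiction.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:simplex}. Together with Proposition~\ref{prop:example} and the example $[0,1]^i$, Theorem~\ref{thm:main} gives Corollary~\ref{cor:threshold}.

\section{A Result for the Rips Complex}\label{sec:rips}

Schweinhart~\cite{S1} proved that $\dim^1_{\widetilde{\PH}}(X)\le\dimb(X)$ for every bounded $X\subset\R^m$, so we only need the lower bound. Triangles have no Rips homology in degree one. We use instead the pattern $\mathcal Q$ of quadruples $(a,a',c,c')$ with
\[\max\big(|a-a'|,\,|c-c'|,\,|a-c|,\,|a'-c'|\big)<\min\big(|a-c'|,\,|a'-c|\big)\,.\]
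Between these two values the Rips complex is a $4$-cycle. By Proposition~\ref{prop:pattern}, Theorem~\ref{thm:rips} follows from the next statement.

\begin{proposition}\label{prop:quad}
$s(\mathcal Q)\le1$.
\end{proposition}

Suppose otherwise. Apply Lemma~\ref{lem:chain} to $\mathcal Q$, so that $s>1$, and fix a $\mu$ satisfying Lemmas~\ref{lem:pin} and~\ref{lem:local}. Put $Y=Y_\mu$, and measure its subsets by the law of $x$ under $\mu$. We will move $a$ almost along a sphere about $c$, and $c$ almost along a sphere about $a$. The next lemma controls the directions of these moves and the signs of the errors.

\begin{lemma}\label{lem:partner}
Suppose that $\sigma(w)=1<\sigma(w,e)$, where $|e|=1$. There is a $\beta>0$ with the following property. Let $f$ be a $C^1$ function with $|\nabla f-w|\le\beta$ on a ball $B$. Call $y'\in Y\cap B$ an \textbf{$n$-partner} of $y\in Y\cap B$ for $(f,e)$ if
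\[0<f(y')-f(y)\le2^{1-5n}\qquad\text{and}\qquad\ip e{y'-y}\ge\beta\max(|y'-y|,4^{-n})\,.\]
The measure of the set of points of $Y\cap B$ with no $n$-partner tends to zero as $n\to\infty$, uniformly in $f$ and $B$.
\end{lemma}
\begin{proof}
Let $\eta=(\sigma(w,e)-1)/12$, let $L$ be large, and put $\beta=2^{-L-2}/\sqrt m$. Fix $\epsilon>0$. Suppose that $n$ is large and that the set $E$ of points with no $n$-partner has measure at least $\epsilon$. Let $E'$ consist of the $y\in E$ for which some $y^+\in Y\cap B$ satisfies
\[|y^+-y|\le\sqrt m\,2^{-3n}\qquad\text{and}\qquad2^{-7n}\le f(y^+)-f(y)\le2^{-5n}\,.\]
Under $\mu$ conditioned on $x\in E\setminus E'$, the values of $\omega^{3n}$ and $[f]_{5n}$ leave at most two choices for $[f]_{7n}$. Hence $H([f]_{7n}\mid\omega^{3n})\le2n+C$. If $E\setminus E'$ had measure at least $\epsilon/2$, Lemma~\ref{lem:local} would bound this entropy below by $4(1-\eta)n-o(n)$. So $E'$ has measure at least $\epsilon/2$.

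Let $\nu$ be $\mu$ conditioned on $x\in E'$. Put $g=(f,\ip e\cdot)$ and $A_k=H_\nu([f]_{7n}\mid\omega^k)$. For $n\le k<2n$, the chain rule gives
\[H_\nu([\ip ex]_{k+L}\mid\omega^k,[f]_{7n})\ge H_\nu([g]_{k+L}\mid\omega^k)+A_{k+L}-A_k-C\,.\]
The sequence $A_k$ is non-increasing, so the sum of $A_{k+L}-A_k$ over these $k$ is at least $L(A_{2n+L}-A_n)$. We have $A_n\le6n+C$, while $A_{2n+L}\ge5(1-\eta)n-o(n)$ by Lemma~\ref{lem:local}. Applying that lemma also to $g$, the average over $k$ of the left side is at least
\[L(\sigma(w,e)-1-6\eta)-C-o(1)=6\eta L-C-o(1)\,.\]
This exceeds one if $L$ was chosen large enough. So for some $k\in[n,2n)$ and some values of $\omega^k$ and $[f]_{7n}$, the variable $[\ip ex]_{k+L}$ takes at least three values. This yields $y,y_1\in E'$ with
\[|y_1-y|\le\sqrt m\,2^{-k},\qquad|f(y_1)-f(y)|<2^{-7n},\qquad\ip e{y_1-y}>2^{-k-L}\,.\]
For large $n$, the point $y_1^+$ is then an $n$-partner of $y$. This contradicts $y\in E$.
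\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
By Lemma~\ref{lem:pin} there are $a_0,c_0\in Y$ such that $w=a_0-c_0$ has $\sigma(w)=1$. By (P3), the set $V=\{e:\sigma(w,e)=1\}$ is a subspace, and it is proper because $s>1$. Choose a unit vector $e_0\perp V$, and let $\beta_0$ be the constant of Lemma~\ref{lem:partner} for $(w,e_0)$.

The set $\mathcal U$ of unit vectors $e$ with $\ip e{e_0}\ge\beta_0$ is compact and disjoint from $V$. So the lemma applies to $(-w,e)$ for every $e\in\mathcal U$. By compactness there are $e_1,\dots,e_p\in\mathcal U$, with constants $\beta_1,\dots,\beta_p$, such that each $e\in\mathcal U$ is within $\beta_j/2$ of some $e_j$.

Let $A$ and $B$ be balls about $a_0$ and $c_0$ whose radius is small compared to $|w|$ and to all the $\beta_j$. Put $D(a,c)=|a-c|^2/2$. By Lemma~\ref{lem:partner} and Fubini's theorem, for large $n$ there are $a\in Y\cap A$ and $c\in Y\cap B$ with these properties:
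\begin{itemize}
\item $a$ has an $n$-partner $a'\in A$ for $(D(\cdot,c),e_0)$;
\item $c$ has an $n$-partner in $B$ for $(D(a,\cdot),e_j)$, for each $j=1,\dots,p$.
\end{itemize}
The vector $u=a'-a$ satisfies $|u|\ge\beta_04^{-n}$ and $u/|u|\in\mathcal U$. Choose $j$ with $e_j$ within $\beta_j/2$ of $u/|u|$, and let $c'$ be the corresponding partner of $c$. Then $\ip u{c'-c}\ge\frac12\beta_0\beta_j2^{-4n}$. Therefore, for large $n$,
\begin{align*}
D(a',c')&=D(a',c)+D(a,c')-D(a,c)-\ip u{c'-c}\\
&\le D(a,c)+2^{2-5n}-\tfrac12\beta_0\beta_j2^{-4n}<D(a,c)\,.
\end{align*}
By the definition of a partner, $D(a,c)<\min(D(a',c),D(a,c'))$. The distances $|a-a'|$ and $|c-c'|$ are smaller than $|a-c|$. So $(a,a',c,c')\in\mathcal Q$, although $Y$ avoids $\mathcal Q$.
\end{proof}

\section{Conclusion}

We have found the optimal threshold for the lower bound in all degrees and ambient dimensions. The optimal threshold for equality is also determined, except when $m\ge5$ is odd and $1\le i<(m-1)/2$. In those cases we know only that it lies between $(m-3)/2$ and $(m-1)/2$. Closing this gap is a question about the upper bound alone.

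Two further problems remain. Our lower bounds use compactness and Baire's theorem, so they do not estimate how persistent the simplices are. We have also not treated the Rips complex in degrees above one.

\appendix
\section{Entropy Computations}\label{app}

Here we prove Lemma~\ref{lem:gain}. For a probability measure $\rho$ on $\R$, let $H_L(\rho)$ be its entropy with respect to the intervals of level $L$. Its \textbf{component} $\rho^{(j)}$ is the random measure obtained by choosing an interval of level $j$ according to $\rho$, conditioning on it, and rescaling it to $[0,1)$.

\begin{theorem}[Hochman {\cite[Theorem 2.7]{Hochman}}]
For $\varepsilon>0$ and $\ell\ge1$ there is a $\delta>0$ such that the following holds for all large $L$. If $\rho$ and $\tau$ are probability measures on $[0,1]$ with $H_L(\rho*\tau)<H_L(\rho)+\delta L$, then there are $I,J\subset\{1,\dots,L\}$ with $|I\cup J|>(1-\varepsilon)L$ and
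\begin{align*}
\mathbb P\big(H_\ell(\rho^{(j)})>(1-\varepsilon)\ell\big)&>1-\varepsilon\quad\text{for }j\in I\,,\\
\mathbb P\big(H_\ell(\tau^{(j)})<\varepsilon\ell\big)&>1-\varepsilon\quad\text{for }j\in J\,.
\end{align*}
\end{theorem}

We need a version that can be averaged. Let $\varepsilon\le1/2$, $L\ge\ell/\varepsilon$, and
\[u(\rho)=\sum_{j=1}^L\mathbb P\big(H_\ell(\rho^{(j)})>(1-\varepsilon)\ell\big)\,.\]
When the hypothesis of the theorem holds, the chain rule gives
\[H_L(\tau)\le\ell+\frac1\ell\sum_{j=1}^L\E H_\ell(\tau^{(j)})\le\ell+|I|+3\varepsilon L\le2u(\rho)+4\varepsilon L\,.\]
We always have $H_L(\rho*\tau)\ge H_L(\rho)-1$ and $H_L(\tau)\le L$ for measures on $[0,1)$. So for all such measures, whether or not the hypothesis holds,
\begin{equation}\label{eq:inverse}
H_L(\rho*\tau)\ge H_L(\rho)+\delta\big(H_L(\tau)-2u(\rho)-4\varepsilon L\big)-1\,.
\end{equation}

\subsection{Concentration of Information}
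Fix $w$, and write $\sigma=\sigma(w)$ and $y_j=[\ip wx]_j$. Let $\iota_{j,\ell}$ be minus the logarithm of the probability, given $\mu$ and $y_j$, of the observed value of $y_{j+\ell}$.

\begin{lemma}\label{lem:concentration}
$\displaystyle\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac1{\ell n}\sum_{j=n+1}^{2n}\E(\iota_{j,\ell}-\sigma\ell)^+=0$.
\end{lemma}
\begin{proof}
Since $\E\iota_{j,\ell}=h_{j+\ell}(w)-h_j(w)$, we have $\sum_{j=n+1}^{2n}\E\iota_{j,\ell}=\sigma\ell n+o(n)$. It therefore suffices to show that $\sup_j\E(\sigma\ell-\iota_{j,\ell})^+=o(\ell)$.

Fix an integer $b$, and let
\[g(\mu,\omega)=-\log\mu\{\omega':|\ip w{x(\omega')-x(\omega)}|\le2^{-b}\}\,.\]
The interval appearing here contains the level $b$ interval of $\ip wx$, and is covered by it and its two neighbors. So $g$ is integrable, and Jensen's inequality gives $\E g\ge h_b(w)-\log3$.

Let $p=2^{-\iota_{k,b}}$, and let $p'$ be the probability of the observed value of $y_{k+b}$ given $\mu$ and $\omega^k$. Then $p'\le2^{-g\circ T^k}$. Also $\E(p/p')\le C$, because $\omega^k$ leaves at most $C$ choices for $y_k$. Hence
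\[\E(g\circ T^k-\iota_{k,b})^+\le\E\,2^{g\circ T^k-\iota_{k,b}}\le C\,.\]
Finally, $\iota_{j,\ell}$ is the sum of the non-negative terms $\iota_{k,1}$ for $j\le k<j+\ell$. So $b\,\iota_{j,\ell}\ge\sum_{k=j}^{j+\ell-b}\iota_{k,b}$. By invariance and the mean ergodic theorem for $g$,
\[\limsup_{\ell\to\infty}\sup_j\frac1\ell\,\E(\sigma\ell-\iota_{j,\ell})^+\le(\sigma-h_b(w)/b)^++C/b\,.\]
Let $b\to\infty$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gain}}
By (P2), there are $\kappa>0$ and a bounded neighborhood $O$ of $v$ such that $h_n(w,v')\ge(\sigma+\kappa)n$ for $v'\in O$ and large $n$. Fix $0<\varepsilon<\min(\kappa/12,(1-\sigma)/2)$. We will choose $\ell$, which determines $\delta$, then $L$, and then let $n\to\infty$. The constant $C$ does not depend on these choices, and all errors are uniform in $v'\in O$. All entropies are conditional on $\mu$.

Put $w'=w+2^{-n}v'$ and
\[U=2^n\ip wx,\qquad V=\ip{v'}x,\qquad U_k=[U]_k=y_{n+k},\qquad V_k=[V]_k\,.\]
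Thus $U+V=2^n\ip{w'}x$. Let $\mathcal F_k=(\mu,U_k,V_k)$. Below, $\sum_k$ runs over the multiples $k\ge0$ of $L$ with $k+L\le n$.

\emph{Step 1: $U$ and $V$ are nearly independent.} Let
\[S_U=\sum_kH(U_{k+L}\mid\mathcal F_k),\qquad S_V=\sum_kH(V_{k+L}\mid\mathcal F_k)\,,\]
and let $S_I$ be the sum over $k$ of the mutual information of $U_{k+L}$ and $V_{k+L}$ given $\mathcal F_k$. Dropping conditions gives $S_U\le\sigma n+o(n)$ and $S_V\le H(V_n\mid\mathcal F_0)$. On the other hand, $\omega^n$ determines $U_0$ and $V_n$ up to $C$ choices, so
\[H(U_n\mid U_0,V_n)\ge H(U_n\mid\omega^n)-C\ge h_n(w)-C\,.\]
By the chain rule,
\[S_U+S_V-S_I=H(U_n,V_n\mid\mathcal F_0)-O(L)\ge H(V_n\mid\mathcal F_0)+\sigma n-o(n)\,.\]
Comparing these bounds, and using $H(V_n\mid\mathcal F_0)\ge h_n(w,v')-h_n(w)-C$, we get
\begin{equation}\label{eq:three}
S_U=\sigma n+o(n),\qquad S_V\ge\kappa n-o(n),\qquad S_I=o(n)\,.
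\end{equation}

\emph{Step 2: $U$ is rarely uniform.} Let $\rho_k$ and $\tau_k$ be the laws of $2^kU-U_k$ and $2^kV-V_k$ given $\mathcal F_k$. Then $S_U=\sum_k\E H_L(\rho_k)$ and $S_V=\sum_k\E H_L(\tau_k)$. The component $\rho_k^{(j)}$ is the rescaled law of $U$ given $\mathcal F_k$ and $U_{k+j}$. Entropy is at most cross-entropy, so
\[H_\ell(\rho_k^{(j)})\le\E(\iota_{n+k+j,\ell}\mid\mathcal F_k,U_{k+j})\,.\]
Since $1-\varepsilon>\sigma$, Markov's inequality and Lemma~\ref{lem:concentration} allow us to choose $\ell$, independently of $L$, so that for large $n$
\begin{equation}\label{eq:porous}
\sum_k\E\,u(\rho_k)\le\sum_{j=n+1}^{2n}\frac{\E(\iota_{j,\ell}-\sigma\ell)^+}{(1-\varepsilon-\sigma)\ell}\le\varepsilon n\,.
\end{equation}

\emph{Step 3: the sum gains entropy.} Given $\mathcal F_k$, the pair $(U_{k+L},V_{k+L})$ takes at most $4^L$ values. By \eqref{eq:three} and Pinsker's inequality, the total variation distance between its conditional law and the product of the marginals tends to zero on average. Entropy is uniformly continuous on laws on a fixed finite set, and $U_{k+L}+V_{k+L}$ differs from $[U+V]_{k+L}$ by zero or one. Hence
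\[\sum_kH([U+V]_{k+L}\mid\mathcal F_k)\ge\sum_k\E H_L(\rho_k*\tau_k)-Cn/L-o(n)\,.\]
By \eqref{eq:inverse}, \eqref{eq:three}, and \eqref{eq:porous}, the right side is at least
\[\big(\sigma+\delta(\kappa-6\varepsilon)-C/L\big)n-o(n)\,.\]
Since $\mathcal F_k$ determines $[U+V]_k$ up to two choices,
\begin{align*}
h_{2n}(w')&\ge H([U+V]_0)+\sum_kH([U+V]_{k+L}\mid[U+V]_k)\\
&\ge h_n(w)+(\sigma+\delta\kappa/2-C/L)n-o(n)\,.
\end{align*}
Choose $L$ so large that \eqref{eq:inverse} holds and $C/L<\delta\kappa/4$. By (P1), $\sigma(w')\ge\sigma+\delta\kappa/10$ for all large $n$, as desired.\qed

\end{document}
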